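\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Th}{Th}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Full profinite groups with NIP theory: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Macpherson and Tent proved that a profinite group, equipped with a sort for all its open subgroups, is NIP if and only if it is NTP$_2$, if and only if it is virtually a finite product of compact $p$-adic analytic groups for distinct primes. We give a short proof. In one direction, NTP$_2$ bounds the size of irredundant sets in finite quotients, and the Frattini argument then produces the required open subgroup. No structure theory of profinite groups of finite rank is needed to find it, and no appeal is made to the classification of finite simple groups. In the other direction, one binomial series defines all closed subgroups of a $p$-adic general linear group. The proof also shows that NTP$_2$ need only be assumed for the poset of open subgroups.
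\end{abstract}

\section{Introduction}

Let $G$ be a profinite group, and let $(K_i:i\in I)$ list its open subgroups without repetition. The associated \emph{full} profinite group is the 2-sorted structure $\mathcal G=(G,I)$ carrying the group operations on $G$, the relation $K(x,i)$ expressing $x\in K_i$, and the partial order on $I$ in which $i\le j$ means $K_i\supseteq K_j$.

Our reference for NIP theories and dp-rank is \cite{simon}. As in \cite{mt}, an NIP theory is called \emph{strongly NIP} when every type in finitely many variables has finite dp-rank. A formula $\phi(\bar x;\bar y)$ has TP$_2$ if, in some model, there is an array $(\bar a_{rs})_{r,s\in\N}$ with two properties: for some fixed $k$ each row $\{\phi(\bar x;\bar a_{rs}):s\in\N\}$ is $k$-inconsistent, and each path $\{\phi(\bar x;\bar a_{r,f(r)}):r\in\N\}$, for $f:\N\to\N$, is consistent. A theory with no such formula is NTP$_2$.

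We give a new proof of the main theorem of Macpherson and Tent \cite{mt}.

\begin{theorem}\label{main}
For a full profinite group $\mathcal G=(G,I)$, the following conditions are equivalent.
\begin{enumerate}
\item Some open normal subgroup of $G$ is a direct product $P_1\times\dots\times P_t$, where $p_1,\dots,p_t$ are distinct primes and $P_i$ is a compact $p_i$-adic analytic group.
\item $\Th(\mathcal G)$ is strongly NIP.
\item $\Th(\mathcal G)$ is NIP.
\item $\Th(\mathcal G)$ is NTP$_2$.
\end{enumerate}
\end{theorem}

The implications $(2\Rightarrow3\Rightarrow4)$ hold for every theory \cite[Chapter 5]{simon}. For $(1\Rightarrow2)$ we represent the whole of $G$ by matrices and apply the next proposition. The structures $\Z_p^{\an}$ are defined in Section 2.

\begin{proposition}\label{linear}
Let $p_1,\dots,p_t$ be distinct primes, let $R=\Z_{p_1}\times\dots\times\Z_{p_t}$, and let $G$ be a closed subgroup of $\GL_n(R)$. Then the full profinite group $\mathcal G$ is interpretable in the disjoint union of $\Z_{p_1}^{\an},\dots,\Z_{p_t}^{\an}$.
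\end{proposition}

The main simplification is in $(4\Rightarrow1)$. Recall that a profinite group has \emph{rank at most $r$} if each of its closed subgroups is topologically generated by at most $r$ elements. We work with a larger invariant. A subset $X$ of a finite group is \emph{irredundant} if $x\notin\langle X\setminus\{x\}\rangle$ for all $x\in X$; it is not required to generate the group. Put
\[
\beta(G):=\sup\{\,|X| : X\subseteq G/N \text{ irredundant, } N \text{ open and normal in } G\,\}.
\]
It is easy to see that NTP$_2$ makes $\beta(G)$ finite (Lemma~\ref{tp2}). Any quotient attaining the supremum then supplies the subgroup we want.

\begin{proposition}\label{structure}
Suppose that $b=\beta(G)$ is finite, and let $N$ be an open normal subgroup such that $G/N$ has an irredundant subset of size $b$. Then $N$ is the direct product of its Sylow subgroups, at most $b$ of these are non-trivial, and each has rank at most $b$.
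\end{proposition}

\begin{example}
The groups $\Z_p$ and $\widehat{\Z}$ both have rank 1. Since the subgroups of a cyclic $p$-group form a chain, $\beta(\Z_p)=1$. Elements of distinct prime orders in a cyclic group form an irredundant set, so $\beta(\widehat\Z)=\infty$. Thus $\beta$ counts primes as well as generators.
\end{example}

The proof of $(4\Rightarrow1)$ in \cite{mt} first obtains finite rank from a theorem of Guralnick and Lucchini. It then uses the Nikolov--Segal theorem, Reid's structure theorem for groups of finite rank \cite{reid}, the Schur--Zassenhaus theorem, and a theorem on automorphism groups of virtually pro-$p$ groups. The first two of these results rest on the classification of finite simple groups. The exposition of Clausen and Tent \cite{ct} avoids the Nikolov--Segal theorem and treats pro-$p$ groups directly, but retains Reid's theorem. Here all five results are replaced by the Frattini argument. In $(1\Rightarrow2)$, the use of matrices removes the need for du Sautoy's theorems on analytic coordinates and automorphisms \cite{dus}, and for extension theory.

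Like \cite{mt}, we quote the characterisation of analytic groups by rank and the dp-minimality of $\Z_p^{\an}$. The one substantial additional input is the textbook theorem that pro-$p$ groups of finite rank are linear, whose proof uses Ado's theorem.

Several ideas below come from earlier work. The plan of interpreting $\mathcal G$ in a disjoint union of structures $\Z_p^{\an}$ is that of \cite{mt}, and Section 5 of that paper already defines closed subgroups as products of procyclic groups. Lemma~\ref{product} is a matrix version of du Sautoy's construction of good bases \cite[Section 2]{dus}. Lemma~\ref{tp2} is a variant of \cite[Lemma 4.3]{mt}, with intervals of subgroups in place of cosets; for the link between irredundant sets and Boolean lattices of subgroups, see \cite{cameron}. Lifting an irredundant set from a quotient and enlarging it is a familiar step in the study of minimal generating sets. The closest result to Proposition~\ref{structure} is Lucchini's \cite[Theorem 5]{lucchini}: the minimal generating sets of a finitely generated profinite group have bounded size exactly when its Frattini subgroup is open. That theorem implies that $G$ is virtually pronilpotent when $\beta(G)$ is finite, but we shall not need it.

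Section 2 states the results we quote. Proposition~\ref{linear} is proved in Section 3, and Proposition~\ref{structure} and Theorem~\ref{main} in Section 4. Section 5 adds three conditions to the theorem.

\section{Background}

We need the following part of the theory of Lazard, Lubotzky and Mann; see \cite[Corollary 8.34 and Theorem 7.19]{ddms}.

\begin{theorem}\label{lazard}
(i) A topological group is compact $p$-adic analytic if and only if it is profinite and has an open subgroup which is a pro-$p$ group of finite rank.

(ii) A pro-$p$ group of finite rank is isomorphic to a closed subgroup of $\GL_m(\Z_p)$ for some $m$.
\end{theorem}

We also use three elementary facts. For the first two, see \cite[Proposition 2.4.3]{wilson} and \cite[Proposition 1.5]{ddms}.

\begin{fact}\label{basic}
(i) An inverse limit of finite nilpotent groups is the direct product of its Sylow subgroups. In particular, if $D_i$ is a pro-$p_i$ group for distinct primes $p_1,\dots,p_t$, then each closed subgroup $H$ of $D_1\times\dots\times D_t$ is the product of the groups $H\cap D_i$.

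(ii) A profinite group whose finite continuous quotients can all be generated by $b$ elements is topologically generated by $b$ elements.

(iii) (The Frattini argument.) If $E$ is a normal subgroup of a finite group $F$, and $P$ is a Sylow subgroup of $E$, then $F=N_F(P)E$.
\end{fact}

A power series $\sum a_\nu X^\nu$ over $\Z_p$ in $m$ variables is \emph{restricted} if $a_\nu\to0$ as $|\nu|\to\infty$. It then defines a continuous function $\Z_p^m\to\Z_p$. We write $\Z_p^{\an}$ for the expansion of the ring $\Z_p$ by all these functions.

\begin{theorem}\label{dpmin}
The structure $\Z_p^{\an}$ is dp-minimal, that is, it has dp-rank $1$.
\end{theorem}

This is shown in \cite[Section 7]{vc}, using \cite{dd,dhm}, for the subanalytic expansion of the field $\Q_p$, in which $\Z_p^{\an}$ is definable on the valuation ring.

\begin{corollary}\label{strong}
Every structure interpretable in the disjoint union $\mathcal M$ of $\Z_{p_1}^{\an},\dots,\Z_{p_t}^{\an}$ has strongly NIP theory.
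\end{corollary}

\begin{proof}
Each formula of $\mathcal M$ is equivalent to a Boolean combination of formulas involving one sort only, so each sort still has dp-rank 1. By the subadditivity of dp-rank \cite[Theorem 4.8]{kou}, a product of $k$ sorts has dp-rank at most $k$. Finally, dp-rank does not increase on passing to definable subsets, to quotients by definable equivalence relations, or to reducts.
\end{proof}

\section{Proof of Proposition~\ref{linear}}

Fix $n$ and put $d=n^2$. For the moment, fix also a prime $p$. For $k\ge2$ let $\Delta_k=1+p^k\Mat_n(\Z_p)$. These groups are open and normal in $\GL_n(\Z_p)$, and form a base of neighbourhoods of 1.

For $g=1+p^2Y\in\Delta_2$ and $\lambda\in\Z_p$, set
\begin{equation}\label{power}
g^\lambda:=\sum_{j\ge0}\frac{p^{2j}}{j!}\,\lambda(\lambda-1)\cdots(\lambda-j+1)\,Y^j .
\end{equation}
Since $p^{2j}/j!\in p^j\Z_p$, each entry of this matrix is a restricted power series in $\lambda$ and the entries of $Y$. Hence $(g,\lambda)\mapsto g^\lambda$ is continuous and is definable in $\Z_p^{\an}$. For $\lambda\in\N$ it is the usual power, by the binomial theorem. As $\N$ is dense in $\Z_p$, the compact set $g^{\Z_p}:=\{g^\lambda:\lambda\in\Z_p\}$ lies in every closed subgroup containing $g$.

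\begin{lemma}\label{product}
Every closed subgroup $H$ of $\Delta_2$ has the form $h_1^{\Z_p}\cdots h_d^{\Z_p}$ with $h_1,\dots,h_d\in H$.
\end{lemma}

\begin{proof}
For $k\ge 2$, define $\theta_k:\Delta_k\to(\Mat_n(\F_p),+)$ by $\theta_k(1+p^kY)=Y \bmod p$. This is a homomorphism with kernel $\Delta_{k+1}$. Conjugation by $\Delta_2$ does not change $Y\bmod p$, so $\Delta_k/\Delta_{k+1}$ is central in $\Delta_2/\Delta_{k+1}$. Also $(1+p^kY)^p\equiv1+p^{k+1}Y \pmod{p^{k+2}}$, so
\[
\theta_{k+1}(g^p)=\theta_k(g)\qquad(g\in\Delta_k).
\]

It follows that the subspaces $V_k:=\theta_k(H\cap\Delta_k)$ increase with $k$. Choose a basis of $V_2$, extend it to a basis of $V_3$, and continue; at most $d$ vectors are chosen in all. If the $j$th vector is added at stage $k_j$, let $h_j\in H\cap\Delta_{k_j}$ be a preimage of it under $\theta_{k_j}$. Any remaining $h_j$ are put equal to 1. Then $V_k$ has as a basis the vectors $\theta_k(h_j^{p^{k-k_j}})$ with $k_j\le k$. Consequently:
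\begin{quote}
$(*)$ each $z\in H\cap\Delta_k$ is congruent modulo $\Delta_{k+1}$ to a product $h_1^{c_1}\cdots h_d^{c_d}$ with $c_j\in\N$, all of whose factors $h_j^{c_j}$ lie in $\Delta_k$.
\end{quote}

Let $h\in H$. We show by induction on $k\ge2$ that $h\in h_1^{a_1}\cdots h_d^{a_d}\Delta_k$ for some $a_j\in\N$. For $k=2$, take all $a_j=0$. If $h=h_1^{a_1}\cdots h_d^{a_d}z$ with $z\in\Delta_k$, then $z\in H$, so $(*)$ applies to $z$. The factors $h_j^{c_j}$ are central in $\Delta_2/\Delta_{k+1}$, whence $h\in h_1^{a_1+c_1}\cdots h_d^{a_d+c_d}\Delta_{k+1}$.

Thus the compact subset $h_1^{\Z_p}\cdots h_d^{\Z_p}$ of $H$ is dense in $H$, and so equals $H$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{linear}]
Let $\mathcal M$ be the disjoint union of the $\Z_{p_i}^{\an}$. The ring $R$ and the group $\Gamma=\GL_n(R)=\prod_i\GL_n(\Z_{p_i})$ are definable in $\mathcal M$. Let $D_i$ be the pro-$p_i$ group $1+p_i^2\Mat_n(\Z_{p_i})$, let $D=D_1\times\dots\times D_t$, and let $e$ be the finite index $|\Gamma:D|$.

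A closed subgroup $H$ of $\Gamma$ is a union of at most $e$ cosets of $H\cap D$, and $H\cap D=\prod_i(H\cap D_i)$ by Fact~\ref{basic}(i). By Lemma~\ref{product}, $H$ is therefore one of the sets
\[
X_a:=\bigcup_{l=1}^{e}\; g_l\prod_{i=1}^t\bigl(h_{i1}^{\Z_{p_i}}\cdots h_{id}^{\Z_{p_i}}\bigr),
\]
where $a$ is a tuple of elements $g_l\in\Gamma$ and $h_{ij}\in D_i$. By \eqref{power}, the family $(X_a)$ is uniformly definable in $\mathcal M$. In particular, $G$ is definable.

A subgroup of $G$ is open exactly when it contains $G\cap(1+c\Mat_n(R))$ for some $c\in R$ with no zero coordinate. Hence the set $A$ of all $a$ for which $X_a$ is an open subgroup of $G$ is definable. Every open subgroup of $G$ is closed in $\Gamma$, so equals $X_a$ for some $a\in A$. We may thus identify $I$ with the quotient of $A$ by the definable equivalence relation $X_a=X_{a'}$. The relations $K$ and $\le$ become $x\in X_a$ and $X_a\supseteq X_{a'}$, which are definable.
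\end{proof}

\section{Proof of Theorem~\ref{main}}

\begin{proof}[Proof of Theorem~\ref{main} $(1\Rightarrow2)$]
By Theorem~\ref{lazard}, each $P_i$ has an open subgroup $Q_i$ which embeds continuously in $\GL_m(\Z_{p_i})$, and we may use the same $m$ for all $i$. So the open subgroup $Q=Q_1\times\dots\times Q_t$ of $G$ has a faithful continuous representation in $\GL_m(R)$, where $R=\prod_i\Z_{p_i}$. The induced representation $G\to\GL_n(R)$, with $n=m|G:Q|$, is again faithful and continuous. Since $G$ is compact, this identifies $G$ with a closed subgroup of $\GL_n(R)$. Now apply Proposition~\ref{linear} and Corollary~\ref{strong}.
\end{proof}

For the converse we need the following lemma.

\begin{lemma}\label{tp2}
If $\beta(G)=\infty$, then the formula $\phi(z;u,v)$ given by $v\le z\le u$ has TP$_2$ in the theory of $(I,\le)$.
\end{lemma}

\begin{proof}
The formula says that $K_z$ lies in the interval of subgroups $[K_u,K_v]$. Fix $m\ge1$, and choose a finite continuous quotient $G/N$ containing an irredundant set of $m^2$ elements $x_{rs}$, for $r,s<m$. Let $A_{rs}=\langle x_{rs}\rangle$, and let $B_{rs}$ be generated by $x_{rs}$ together with all the elements outside row $r$.

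If $s\ne s'$, then $x_{rs}\notin B_{rs'}$ by irredundance. So the intervals $[A_{rs},B_{rs}]$ and $[A_{rs'},B_{rs'}]$ are disjoint. On the other hand, for any function $f:m\to m$, the subgroup $\langle x_{r,f(r)}:r<m\rangle$ lies in $[A_{r,f(r)},B_{r,f(r)}]$ for every $r$.

The preimages in $G$ of all these subgroups are open. They give an $m\times m$ array for $\phi$ with 2-inconsistent rows and consistent paths. As $m$ is arbitrary, $\phi$ has TP$_2$ by compactness.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{structure}]
Let $L\le N$ be an open normal subgroup of $G$, and put $F=G/L$ and $E=N/L$. Then $F/E$ has an irredundant subset of size $b$, and $F$ has none of size $b+1$.

\medskip\noindent
\emph{Claim.} $E$ is nilpotent.

\medskip
Let $P$ be a Sylow subgroup of $E$. Since $F=N_F(P)E$, an irredundant $b$-element subset of $F/E$ lifts to elements $x_1,\dots,x_b$ of $N_F(P)$. Suppose there is some $y\in E\setminus N_F(P)$. Then $y\notin\langle x_1,\dots,x_b\rangle$. Moreover, no $x_i$ lies in the subgroup generated by $y$ and the other $x_j$, as one sees by reducing modulo $E$. So $\{x_1,\dots,x_b,y\}$ is an irredundant set of size $b+1$, a contradiction. Hence every Sylow subgroup of $E$ is normal in $E$, which proves the claim.

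\medskip
Now $E$ is the direct product of its Sylow subgroups. Choosing a non-identity element from each non-trivial factor gives an irredundant set, so at most $b$ primes divide $|E|$. Also, a minimal generating set of any subgroup of $E$ is irredundant, so every subgroup of $E$ is generated by at most $b$ elements.

The group $N$ is the inverse limit of the groups $E=N/L$. By Fact~\ref{basic}(i) it is the direct product of its Sylow subgroups. At most $b$ of these are non-trivial, since otherwise $b+1$ of them would have non-trivial image in a single $N/L$. Each has rank at most $b$, by Fact~\ref{basic}(ii) applied to its closed subgroups.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} $(4\Rightarrow1)$]
By Lemma~\ref{tp2}, $\beta(G)$ is finite. Proposition~\ref{structure} gives an open normal subgroup $P_1\times\dots\times P_t$, where the $P_i$ are pro-$p_i$ groups of finite rank for distinct primes $p_i$. Each $P_i$ is compact $p_i$-adic analytic by Theorem~\ref{lazard}(i).
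\end{proof}

\section{Further Observations}

The proof of $(4\Rightarrow1)$ used very little of the structure $\mathcal G$. This gives a sharper form of the theorem.

\begin{corollary}
Conditions 1--4 of Theorem~\ref{main} are also equivalent to each of the following.
\begin{enumerate}
\setcounter{enumi}{4}
\item The poset $(I,\le)$ has NTP$_2$ theory.
\item The single formula $K(x,i)$ is NIP in $\Th(\mathcal G)$.
\item $\beta(G)$ is finite.
\end{enumerate}
\end{corollary}

\begin{proof}
Clearly $(4\Rightarrow5)$ and $(3\Rightarrow6)$. Lemma~\ref{tp2} gives $(5\Rightarrow7)$, and $(7\Rightarrow1)$ was shown at the end of Section 4. For $(6\Rightarrow7)$, let $X\subseteq G$ map bijectively onto an irredundant subset of $G/N$. For each $S\subseteq X$, the open subgroup $\langle S\rangle N$ meets $X$ in exactly $S$. So $\beta(G)$ is at most the Vapnik--Chervonenkis dimension of the family of open subgroups, which is finite by (6).
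\end{proof}

\begin{remark}
In fact $\beta(G)$ equals this dimension. Suppose that a finite set $X$ is shattered by open subgroups $H_S$, for $S\subseteq X$, and let $N$ be an open normal subgroup contained in every $H_S$. Then $X$ maps bijectively onto an irredundant subset of $G/N$. Thus the Vapnik--Chervonenkis dimension of $K(x,i)$ bounds both the number of primes and the ranks of the factors in Proposition~\ref{structure}.
\end{remark}

\end{document}
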